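\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[top=20mm, bottom=20mm, left=21mm, right=20mm]{geometry}

\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cB{\mathcal{B}}
\def\cS{\mathcal{S}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\loc{\mathrm{loc}}
\def\op{\mathrm{op}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Global well-posedness in $L^2$, scattering,\\ and blow-up of the Hamiltonian form\\
for the (2+1) analogue of the mKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global well-posedness in the critical space $L^2(\R^2)$ and unconditional uniqueness in $H^1$ are
proved for the (2+1) analogue of the mKdV equation with one-sided pseudopotentials. For zero
boundary data all solutions scatter, the wave operators are diffeomorphisms of $L^2$, and
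well-posedness fails below $L^2$. The Hamiltonian form of the same equation is shown to be locally
well-posed in $H^2$ and to blow up in finite time from explicit Schwartz data. For scattering data
of rank one, the least mass at which it blows up is $\sqrt5\,\pi$.
\end{abstract}

\section{The (2+1) analogue of the mKdV equation}

Nizhnik \cite{N} studies, for a real function $u(x,y,t)$, the equation
\begin{equation}\label{eq}
u_t=A^x_wu+A^y_vu,\qquad
A^x_w=\partial_x^3+w\partial_x+\tfrac12w_x,\quad A^y_v=\partial_y^3+v\partial_y+\tfrac12v_y,
\end{equation}
whose pseudopotentials obey $v_x=3(u^2)_y$ and $w_y=3(u^2)_x$. These relations are integrated there
in two ways. For the Cauchy problem the integrals are one-sided, and real functions $p,q$ are
prescribed:
\begin{equation}\label{os}
v=p(y,t)+3\int_{-\infty}^x(u^2)_y\,dx',\qquad w=q(x,t)-3\int_y^{\infty}(u^2)_x\,dy'.
\end{equation}
For the Hamiltonian form the antiderivatives are skew-symmetric:
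\begin{equation}\label{ham}
v=3\partial_x^{-1}(u^2)_y,\qquad w=3\partial_y^{-1}(u^2)_x,\qquad
\partial_x^{-1}=\frac12\Bigl(\int_{-\infty}^x-\int_x^{\infty}\Bigr).
\end{equation}
Problem \eqref{eq}, \eqref{ham} is the reduction $u_1=-u_2=u$ of the Hamiltonian system in
\cite[Section 3]{N}. The scaling $u\mapsto\lambda u(\lambda x,\lambda y,\lambda^3t)$ makes
$L^2(\R^2)$ the critical space.

Theorem 2.3 of \cite{N} gives a unique classical solution of \eqref{eq}, \eqref{os} for smooth
enough data, without specifying the smoothness. A remark there takes the inverse scattering formula
as the definition of a generalized solution. Dependence on the data, long-time behaviour and the
Cauchy problem for \eqref{ham} are not treated.

The closest later result is due to Nachman, Perry and Tataru \cite{NPT}. They prove global
well-posedness and scattering in $L^2$ for the elliptic counterpart of \eqref{eq}, the modified
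Novikov--Veselov equation. Its nonlinearity contains the bounded operator
$\partial\bar\partial^{-1}$, whereas $\partial_x\partial_y^{-1}$ is unbounded, and their theorem
does not cover \eqref{eq}. For the related Davey--Stewartson I equation, the role of the boundary
conditions is discussed in \cite{AMS,FS}. Stationary states and blow-up were observed numerically
for that equation in \cite{FKMS}.

We prove that the choice between \eqref{os} and \eqref{ham} decides whether all solutions are global.
\begin{itemize}
\item With \eqref{os}, the problem has exactly one solution in $C(\R;H^1)$. The flow extends to
$L^2$ with a Lipschitz constant independent of $t,p,q$ (Theorem \ref{gwp}). For $p=q=0$ it scatters
(Theorem \ref{scat}), and it is discontinuous in every $H^s$ with $s<0$ (Theorem \ref{ill}).
\item With \eqref{ham}, the problem is locally well-posed in $H^2$ for data of any size
(Theorem \ref{lwp}). It contains the critical generalized KdV equation (Theorem \ref{red}) and has
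solutions that blow up in finite time (Theorem \ref{blow}).
\end{itemize}

All functions are real. Let $\cH=L^2(\R_y)$, with inner product $\langle\cdot,\cdot\rangle$ and norm
$|\cdot|$. We regard functions on $\R^2$ as $\cH$-valued functions of $x$, put $X_k=H^k(\R_x;\cH)$,
and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $X_0=L^2(\R^2)$. Put
$$
(\sigma u)(x,y)=u(-y,-x),\qquad M=\int u^2\,dy,\qquad N=\int u^2\,dx.
$$
The \emph{mass} of $u$ is $\|u\|^2$. For $k\ge0$ we have $H^k(\R^2)=X_k\cap\sigma X_k$.

If $u\in X_1$, then $\sup_y|w-q|\le6|u(x)||u_x(x)|\in L^2(\R_x)$. Write
$wu_x+\frac12w_xu=\frac12(wu)_x+\frac12wu_x$ and note that $L^1(\R;\cH)\subset X_{-1}$. It follows
that the cubic part of \eqref{eq} is a continuous map $H^1\to H^{-1}$. A \emph{solution} on an
interval $J$ is any $u\in C(J;H^1)$ that satisfies the equation in distributions.

Two observations will be used repeatedly. First, \eqref{ham} is \eqref{os} with
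\begin{equation}\label{pq}
q=\tfrac32M_x,\qquad p=-\tfrac32N_y.
\end{equation}
Second, $\sigma A^y_v=-A^x_{\sigma v}\sigma$. Hence $u(t)\mapsto\sigma u(-t)$ preserves \eqref{eq},
\eqref{os}, the new $q$ being $p(-x,-t)$, and it preserves \eqref{pq}. Statements in $y$ therefore
follow from those in $x$.

\section{The scattering transform and a gauge transform}

For $a,b,c\in\cH$ put $(a\otimes b)c=\langle b,c\rangle a$ and $a\wedge b=a\otimes b-b\otimes a$.
For a Hilbert--Schmidt operator $X$ on $\cH$, let $\Pi_1X$ have the kernel
$X(y,y')\mathbf 1_{y'>y}$, and let $\Pi_0X=\frac12X$. With $\Pi$ equal to either map, put
$a\circ b=\Pi(a\otimes b)$. Given $z\in X_0$, define $Z$ and $f$ by
\begin{equation}\label{Z}
Z_x=KZ,\quad K=z\circ z,\quad Z(-\infty)=I,\qquad f(x)=Z(x)^{-1}z(x).
\end{equation}
We write $f=\cS z$ if $\Pi=\Pi_1$ and $f=\cG z$ if $\Pi=\Pi_0$. Let $F$ be the integral operator
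with kernel $f(x,y)$, and put
$$
\cB=\{f\in L^2(\R^2):\|F\|_{\op}<1\},\qquad \Lambda(x)=I-\int_{-\infty}^xf\otimes f\,dx'.
$$

The function $\cS u$ is the scattering datum of the Dirac system $\psi_{1,x}=-u\psi_2$,
$\psi_{2,y}=u\psi_1$. That $\cS$ is a bijection onto $\cB$, and that it linearizes smooth solutions
of \eqref{eq}, \eqref{os}, are results of Nizhnik \cite{N,N2}. We reprove them with the estimates
that we need. The map $\cG$ is an operator version of the substitution used by Calogero \cite{C} for
a scalar equation. It will remove a loss of derivatives, as the gauge transform of Hayashi and Ozawa
\cite{HO} does.

\begin{theorem}\label{map}
Each of $\cS$, $\cG$ is a smooth diffeomorphism $z\mapsto f$ of $L^2(\R^2)$ onto $\cB$, and a
homeomorphism of $X_k$ onto $\cB\cap X_k$ for every integer $k\ge1$. If
$\|z\|^2,\|\tilde z\|^2\le\mu$, then
\begin{gather}
\int_{-\infty}^x|z|^2dx'=-\log\det\Lambda(x),\qquad |f(x)|\le|z(x)|\le e^{\mu/2}|f(x)|,\label{det}\\
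\|f-\tilde f\|\asymp\|z-\tilde z\|,\qquad \|f\|_{X_k}\asymp\|z\|_{X_k},\label{lip}
\end{gather}
with constants depending only on $\mu$ and $k$. Moreover $\cS\sigma=\sigma\cS$, so for $\cS$ one may
replace $X_k$ by $H^k(\R^2)$.
\end{theorem}

\begin{proof}
We have $\|K\|_{HS}\le|z|^2\in L^1$ and $K+K^*=z\otimes z$. So \eqref{Z} has a unique solution, and
$Z^{\pm1}-I$ are convergent series of iterated integrals in the Hilbert--Schmidt norm.
Differentiation gives $((Z^*Z)^{-1})_x=-f\otimes f$ and $\partial_x|Zb|^2=\langle z,Zb\rangle^2$.
Hence
\begin{equation}\label{mono}
Z^*Z=\Lambda^{-1},\qquad |b|\le|Z(x')b|\le|Z(x)b|\le e^{\mu/2}|b|\quad(x'<x).
\end{equation}
Thus $I-F^*F=\Lambda(\infty)\ge e^{-\mu}$ and $f\in\cB$. Also
$\partial_x\log\det\Lambda=-\langle f,\Lambda^{-1}f\rangle=-|z|^2$. This proves \eqref{det}.

Conversely, let $f\in\cB$ and solve $Z_x=(Zf\circ Zf)Z$, $Z(-\infty)=I$. The right side is a
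polynomial in $Z$ with integrable coefficients. As long as the solution exists it satisfies
\eqref{Z} with $z=Zf$, so $\|Z\|_{\op}^2\le(1-\|F\|_{\op}^2)^{-1}$ by \eqref{mono}. It is therefore
global, and $f\mapsto Zf$ is the inverse map. The solutions of both equations depend smoothly on
their parameters. By \eqref{mono} and Gronwall's inequality, $\sup_x\|Z-\tilde Z\|_{HS}$ is bounded
both by $C(\mu)\|z-\tilde z\|$ and by $C(\mu)\|f-\tilde f\|$. This gives the first part of
\eqref{lip}.

Next, $\partial_x^kf=Z^{-1}(\partial_x-K)^kz$ is a sum of multilinear terms with $2n+1$ factors $z$
and $k-n$ derivatives, $0\le n\le k$. Estimate one factor in $L^2_x$ and the others in $L^\infty_x$.
The Gagliardo--Nirenberg inequality bounds each term by $C\mu^n\|\partial_x^kz\|$. Differentiating
$z=Zf$ gives terms of the same kind in $f$, with additional bounded factors $Z$. This proves the
second part of \eqref{lip} and continuity in $X_k$ in both directions.

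Finally, the series for $Z^{-1}$ gives $\cS u=\sum_{n\ge0}(-1)^nP_n(u)$, where
$\|P_n(u)\|\le\|u\|^{2n+1}/n!$ and
\begin{equation}\label{series}
P_n(u)(x_{n+1},y_0)=\int\prod_{j=1}^{n+1}u(x_j,y_{j-1})\prod_{j=1}^nu(x_j,y_j)\,dx_j\,dy_j .
\end{equation}
The integral is over $x_1<\dots<x_{n+1}$, $y_0<\dots<y_n$. The substitution
$x_j\mapsto-y_{n+1-j}$, $y_j\mapsto-x_{n+1-j}$ shows that $P_n(\sigma u)=\sigma P_n(u)$.
\end{proof}

For data of rank one we have the familiar degenerate-kernel formula (compare \cite{FS})
\begin{equation}\label{rank}
\cS^{-1}\bigl(a(x)b(y)\bigr)=\frac{a(x)b(y)}{1-\alpha(x)\beta(y)},\qquad
\alpha=\int_{-\infty}^xa^2,\quad\beta=\int_y^\infty b^2,\quad \|a\|_{L^2}\|b\|_{L^2}<1.
\end{equation}
Indeed, if $u$ is the right side, then $c=b/(1-\alpha\beta)$ satisfies $c_x=(u\circ u)c$ and
$c(-\infty)=b$. So $Zb=c$ and $Z^{-1}u=ab$.

For an $\cH$-valued function $\Phi$ put $M=|\Phi|^2$. By \eqref{det}, this agrees with the earlier
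meaning of $M$ when $\cG\Phi=\cS u$. Define
\begin{equation}\label{N}
\cN(\Phi)=\tfrac38MM_x\Phi-\tfrac38V\Phi,\qquad V=\int_{-\infty}^xM_x\Omega\,dx',\qquad
\Omega=\Phi\wedge\Phi_x.
\end{equation}

\begin{theorem}\label{evol}
{\rm(a)} Let $p,q\in L^1_{\loc}(J;W^{1,\infty}+H^1)$. A function $u\in C(J;H^1)$ solves \eqref{eq},
\eqref{os} if and only if $f=\cS u$ solves
\begin{equation}\label{lin}
f_t=A^x_qf+A^y_pf.
\end{equation}
{\rm(b)} Let $\Phi\in C(J;X_2)$, $g=\cG\Phi$, $q=\frac32\partial_x|\Phi|^2$ and
$e\in L^1_{\loc}(J;X_0)$. Then $g_t=A^x_qg+e$ if and only if
$\Phi_t=\Phi_{xxx}+\cN(\Phi)+d\cG(\Phi)^{-1}e$.
\end{theorem}

\begin{proof}
\emph{Step 1: the differentials.} Denote variations by a dot and put $R=\dot ZZ^{-1}$. Varying
$Z\Lambda Z^*=I$ gives
$$
R+R^*=\Theta:=Z\Bigl(\int_{-\infty}^x(\dot f\otimes f+f\otimes\dot f)\,dx'\Bigr)Z^*.
$$
If $\Pi=\Pi_1$, the kernel of $R$ is supported in $y'>y$, so $R=\Pi\Theta$. If $\Pi=\Pi_0$, then
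$R=\Pi\Theta+W$ with $W$ skew-symmetric. In that case $K$ is symmetric, and the skew part of
$R_x=\dot K+KR-RK$ reads
\begin{equation}\label{W}
W_x=\tfrac12\,z\wedge\bigl((\Pi\Theta)z\bigr),\qquad W(-\infty)=0.
\end{equation}
In both cases, with $W=0$ for $\Pi_1$,
\begin{equation}\label{diff}
\dot z=Z\dot f+(\Pi\Theta+W)z,\qquad
\dot f=Z^{-1}\dot z-\Bigl(\int_{-\infty}^xZ^{-1}(\dot z\circ z+z\circ\dot z)Z\,dx'\Bigr)f.
\end{equation}
The second formula follows from $(Z^{-1}\dot Z)_x=Z^{-1}\dot KZ$.

For $\Pi_1$ and $z\in X_1$, both operators in \eqref{diff} have the form
$e\mapsto B_0e+B_1\int_{-\infty}^xB_2e$. The operator functions $B_j(x)$ are bounded and have
derivatives in $L^2$, and $B_1,B_2\in L^2$. So the adjoint
$\chi\mapsto B_0^*\chi+B_2^*\int_x^\infty B_1^*\chi$ is bounded on $X_1$. Using $\sigma$, we conclude
that $d\cS(u)^{\pm1}$ are bounded on $H^{-1}$, uniformly for $u$ in bounded subsets of $H^1$.

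\emph{Step 2: an identity at fixed time.} Let $f\in\cB\cap X_3$ and $\dot f=A^x_qf$. Write
$(a\circ b)c=[b,c]a$. Thus $[b,c]=\int_y^\infty bc\,dy'$ for $\Pi_1$ and
$[b,c]=\frac12\langle b,c\rangle$ for $\Pi_0$. Put $m=[z,z]$ and $z_j=Z\partial_x^jf$, so that
$z_{j+1}=\partial_xz_j-[z,z_j]z$. Then
$$
z_1=z_x-mz,\qquad \ell:=[z,z_1]=\tfrac12m_x-\gamma m^2,\qquad z_2=z_{xx}-mz_x-(m_x+\ell)z,
$$
where $\gamma=\frac12$ for $\Pi_1$ and $\gamma=1$ for $\Pi_0$. The integrand in $\Theta$ is an exact
derivative, and
$$
\Theta=z_2\otimes z+z\otimes z_2-z_1\otimes z_1+q\,z\otimes z .
$$
Therefore
$$
(\Pi\Theta)z=mz_2+[z,z_2]z-\ell z_1+qmz,\qquad
Z\dot f=\partial_xz_2-[z,z_2]z+qz_1+\tfrac12q_xz .
$$
The sum of these two expressions is
$$
z_{xxx}+(q-2m_x-2\ell-m^2)z_x+(\tfrac12q_x-m_{xx}-\ell_x-mm_x)z=A^x_{q-\omega}z,
$$
where $\omega=3m_x+(1-2\gamma)m^2$. For $\Pi_1$ and $z=u$ we have $q-\omega=w$, so
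$\dot u=A^x_wu$. By symmetry, $\dot f=A^y_pf$ corresponds to $\dot u=A^y_vu$.

For $\Pi_0$, $z=\Phi$ and $q=\frac32M_x$, we have $m=\frac12M$ and $q-\omega=\frac14M^2$. Up to a
multiple of $\Phi$, the vector $(\Pi\Theta)\Phi$ equals $\frac12M\Phi_{xx}-\frac14M_x\Phi_x$. So
\eqref{W} gives $W_x=\frac14M\Omega_x-\frac18M_x\Omega$, that is, $W=\frac14M\Omega-\frac38V$. Since
$\Omega\Phi=\frac12M_x\Phi-M\Phi_x$,
$$
\dot\Phi=\Phi_{xxx}+\tfrac14M^2\Phi_x+\tfrac14MM_x\Phi+W\Phi=\Phi_{xxx}+\cN(\Phi).
$$

\emph{Step 3: passage to solutions.} We may assume that $J$ is compact. Let $u$ be a solution and
$u^\varepsilon$ its mollification in $(x,y)$. Then $u^\varepsilon\in C(J;H^3)$ is absolutely
continuous in $L^2$ and tends to $u$ in $C(J;H^1)$. It satisfies \eqref{eq}, \eqref{os} with an error
$e^\varepsilon\in L^1(J;L^2)$. This error tends to zero in $L^1(J;H^{-1})$, by the continuity noted
in Section 1 and dominated convergence.

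By Step 2 and the chain rule, $\cS u^\varepsilon$ satisfies \eqref{lin} with the error
$d\cS(u^\varepsilon)e^\varepsilon$, which tends to zero in $L^1(J;H^{-1})$ by Step 1. Since
$\cS u^\varepsilon\to\cS u$ in $C(J;H^1)$, we obtain \eqref{lin}. For the converse, mollify $f$ and
apply $\cS^{-1}$, which is possible because $\cB$ is open.

Part (b) is proved in the same way, mollifying in $x$. There the errors tend to zero in
$L^1(J;X_0)$, because the nonlinear terms of both equations are continuous from $X_2$ to $X_0$. So the
bound on $d\cG^{\pm1}$ given by \eqref{lip} suffices.
\end{proof}

\section{The Cauchy problem with one-sided pseudopotentials}

We recall two standard linear facts. Let $p,q$ be as in Theorem \ref{evol}(a). If
$f\in L^\infty_{\loc}(J;H^1)$ solves \eqref{lin} with an added term $e\in L^1_{\loc}(J;L^2)$, then
\begin{equation}\label{cons}
\tfrac{d}{dt}\|f\|^2=2(f,e).
\end{equation}
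Indeed, $e^{-t(\partial_x^3+\partial_y^3)}f$ is absolutely continuous in $L^2$, and the first-order
terms are skew-symmetric. The same identity holds for the equation $a_t=A^x_qa$ on the line.

If $q\in L^1_{\loc}(J;W^{k+1,\infty})$ with $k\ge1$, the latter equation has an orthogonal
propagator $U_q(t)$ on $L^2(\R)$, strongly continuous on $H^k$. To see this, place
$q\partial_x+\frac12q_x$ between two mollifiers. By the energy method, the $H^k$ norm of the
approximate solution changes between times $t_1<t_2$ by at most the factor
$\exp(C\int_{t_1}^{t_2}\|q\|_{W^{k+1,\infty}}dt)$. The weak limit is a solution, and it is unique by
\eqref{cons}. The same bound, started at any time, makes it continuous in $H^k$.

\begin{theorem}\label{gwp}
Let $p,q\in L^1_{\loc}(\R;W^{2,\infty})$. For every $u_0\in H^1(\R^2)$, problem \eqref{eq},
\eqref{os} has exactly one solution $u\in C(\R;H^1)$ with $u(0)=u_0$. It conserves mass. Two solutions
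of mass at most $\mu$ satisfy
\begin{equation}\label{stab}
\sup_{t\in\R}\|u(t)-\tilde u(t)\|\le C(\mu)\|u_0-\tilde u_0\|,
\end{equation}
where $C(\mu)$ does not depend on $p,q$. Hence the solution map has a unique continuous extension
$L^2\to C(\R;L^2)$, which also satisfies \eqref{stab}.

If $p,q\in L^1_{\loc}(\R;W^{k+1,\infty})$, $k\ge1$, the solution map is continuous from $H^k$ to
$C([-T,T];H^k)$ for every $T$. If $p=q=0$, then
$\sup_t\|u(t)\|_{H^k}\le C(k,\mu)\|u_0\|_{H^k}$.
\end{theorem}

\begin{proof}
By \eqref{cons}, the only solution of \eqref{lin} in $C(\R;H^1)$ with datum $\cS u_0$ is
$U_q(t)U_p(t)\cS u_0$, where $U_q$ acts in $x$ and $U_p$ in $y$. It stays in $\cB$, since the
singular values of $F$ do not change. By Theorems \ref{map} and \ref{evol}(a), the only solution of
the nonlinear problem is
\begin{equation}\label{flow}
u(t)=\cS^{-1}U_q(t)U_p(t)\cS u_0 .
\end{equation}
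Its mass $-\log\det(I-F^*F)$ is constant. The remaining claims follow from \eqref{flow} and
Theorem \ref{map}.
\end{proof}

For $k\ge5$ and $p,q\in C^1$ these solutions are classical, which makes the hypotheses of
\cite[Theorem 2.3]{N} explicit. For $u_0\in L^2$, the solution means the extension \eqref{flow}.
Below, $E(t)=e^{t\partial_x^3}$ and $E_2(t)=e^{t(\partial_x^3+\partial_y^3)}$.

\begin{theorem}\label{scat}
Let $p=q=0$, and let $u_0\in L^2$ have mass $\mu$. Then $\|u\|_{L^5(\R^3)}\le C(\mu)$, and there are
$u_\pm\in L^2$ such that
$$
\|u(t)-E_2(t)u_\pm\|\to0\qquad(t\to\pm\infty).
$$
The maps $u_0\mapsto u_\pm$ are smooth diffeomorphisms of $L^2(\R^2)$ onto itself.
\end{theorem}

\begin{proof}
As in \cite{NRT}, the space-time bound comes from a pointwise one. We have
$u(x)-f(x)=\int_{-\infty}^xK(x')Z(x')f(x)\,dx'$, and $|Z(x')f(x)|\le|u(x)|$ by \eqref{mono}. The
Cauchy--Schwarz inequality and \eqref{det} give
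$$
|u(x,y)-f(x,y)|\le\sqrt{\mu M(x)N(y)}\le\sqrt\mu\,e^{\mu}\,\|f(x,\cdot)\|_{L^2}\|f(\cdot,y)\|_{L^2}.
$$
The kernels of $E(t)$ and $E_2(t)$ are $O(|t|^{-1/3})$ and $O(|t|^{-2/3})$. The resulting Strichartz
estimates bound $f(t)=E_2(t)\cS u_0$ in $L^5(\R^3)$, $L^{10}_tL^5_xL^2_y$ and $L^{10}_tL^5_yL^2_x$.
This proves the first claim.

Next we show that $\cS_t=E_2(-t)\cS E_2(t)$ has a pointwise limit $\cS_\pm$ on $L^2$ as
$t\to\pm\infty$. By the bound on $P_n$, it suffices to treat each term \eqref{series}. Regard it as a
$(2n+1)$-linear map on $L^2$. Its norm is at most $1$, so it suffices to take arguments of the form
$a_j(x)b_j(y)$, $0\le j\le2n$. The term is then the product of
\begin{equation}\label{iter}
E(-t)\Bigl[(E(t)a_{2n})(x)\int_{x_1<\dots<x_n<x}\prod_{j=1}^n
\bigl(E(t)a_{2j-2}\cdot E(t)a_{2j-1}\bigr)(x_j)\,dx_j\Bigr]
\end{equation}
and a function of $y$ of the same type.

The operators $E(-t)\frac xtE(t)=\frac xt-3\partial_x^2$ converge to $-3\partial_x^2$ on Schwartz
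functions, hence in the strong resolvent sense. The limit has no eigenvalues. Therefore
\begin{equation}\label{vel}
E(-t)\theta(x/t)E(t)\to\theta(-3\partial_x^2)\quad\text{strongly}
\end{equation}
if $\theta$ is bounded and continuous, or is the indicator of a half-line.

Let $\nu_t$ be the image of the measure $E(t)a\cdot E(t)a'\,dx$ under $x\mapsto x/t$. Its total
variation is bounded. By \eqref{vel}, its distribution function converges to a continuous function.
The convergence is uniform, by monotonicity when $a=a'$ and by polarization in general. Now use
induction on $n$, approximating the limiting integrand by step functions. It shows that the integral
in \eqref{iter} equals $\theta_t(x/t)$, where $\theta_t$ converges uniformly to a continuous function
with limits at $\pm\infty$. So \eqref{iter} converges in $L^2$ by \eqref{vel}, and $\cS_\pm$ exists.

The map $\cS_\pm$ is an everywhere convergent power series with $d\cS_\pm(0)=I$. It inherits from
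$\cS_t$ the first estimate in \eqref{lip} and the relations $I-F^*F\ge e^{-\|u\|^2}$ and
$\|u\|^2=-\log\det(I-F^*F)$. In particular it is injective and takes values in $\cB$. The operators
$d\cS_\pm(su)$, $0\le s\le1$, are uniformly bounded below, so they are invertible by the method of
continuity. Thus the image of $\cS_\pm$ is open.

If $\cS_\pm u_j$ converges in $\cB$, the determinant relation bounds $\|u_j\|$, and then $u_j$ is a
Cauchy sequence. So the image is also closed in the convex set $\cB$, and $\cS_\pm$ is a
diffeomorphism onto $\cB$. Put $u_\pm=\cS_\pm^{-1}\cS u_0$. Since $\cS_t(E_2(-t)u(t))=\cS u_0$,
$$
\|E_2(-t)u(t)-u_\pm\|\le C(\mu)\|\cS u_0-\cS_tu_\pm\|\to0 .
$$
\end{proof}

\begin{remark}
Let $\cS u_0=a(x)b(y)\ne0$. The same argument, applied to the geometric series for \eqref{rank},
gives for the unitary Fourier transform
$$
\hat u_+(\xi,\eta)=\hat a(\xi)\hat b(\eta)
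\Bigl(1-\int_{|\xi'|<|\xi|}|\hat a|^2\int_{|\eta'|>|\eta|}|\hat b|^2\Bigr)^{-1}.
$$
For $u_-$ both inequalities are reversed. Thus $u_+\ne u_-$, whereas $u_+=u_-$ for the elliptic
equation \cite{NPT}.
\end{remark}

\begin{theorem}\label{ill}
Let $p=q=0$. There are $u_0^n,u_0\in C_0^\infty(\R^2)$, of arbitrarily small mass, with the following
property. For all $s<0$ and $T>0$ we have $u_0^n\to u_0$ in $H^s$, but $u^n\not\to u$ in
$C([0,T];H^s)$.
\end{theorem}

\begin{proof}
Take small nonzero $a,b,\chi\in C_0^\infty(\R)$. Put $h_n=\chi(x+n)\cos nx$ and
$u_0^n=\cS^{-1}((a+h_n)b)$. In \eqref{rank}, the part with numerator $h_nb$ is $\cos nx$ times a
function bounded in $H^1$, so it tends to zero in $H^s$. The other part tends in $L^2$ to
$$
u_0=\frac{ab}{1-(c+\alpha)\beta},\qquad c=\frac12\int\chi^2>0.
$$
Let $t_n=1/n$. The functions
$$
E(-t_n)(x-2n)E(t_n)h_n=(x+n)h_n-\tfrac3n(\partial_x^2+n^2)h_n
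$$
are bounded in $L^2$. Hence $E(t_n)h_n\to0$ in $L^2(-\infty,r)$ for every $r$. By \eqref{rank} and
\eqref{flow}, $u^n(t_n)\to ab/(1-\alpha\beta)\ne u_0$ in $L^2_{\loc}$. On the other hand,
$u(t_n)\to u_0$.
\end{proof}

\section{The Cauchy problem for the Hamiltonian form}

Under \eqref{ham}, the coefficients \eqref{pq} depend on the solution, so \eqref{lin} is no longer
linear. We reduce it to two independent copies of the equation
\begin{equation}\label{vec}
\Phi_t=\Phi_{xxx}+\cN(\Phi)
\end{equation}
in one space variable.

\begin{theorem}\label{lwp}
For every $u_0\in H^2(\R^2)$, problem \eqref{eq}, \eqref{ham} has a unique maximal solution
$u\in C(J;H^2)$ with $u(0)=u_0$, where $J$ is an open interval. It conserves mass and, on compact
subintervals of $J$, depends continuously on $u_0$ in $H^2$. At a finite endpoint of $J$ we have
$\|\nabla u(t)\|\to\infty$.
\end{theorem}

\begin{proof}
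\emph{Step 1: equation \eqref{vec}.} For $|t|\le T\le1$ and $k=1,2$ put
$$
\|\Phi\|_{(k)}=\|\Phi\|_{L^\infty_TX_k}+\sum_{j=1}^{k+1}\|\partial_x^j\Phi\|_{L^\infty_xL^2_T}
+\|\Phi\|_{L^2_xL^\infty_T}+\|\Phi_x\|_{L^6_TL^\infty_x}.
$$
The smoothing, maximal function and Strichartz estimates of Kenig, Ponce and Vega \cite{KPV1,KPV2}
give $\|E(t)a\|_{(k)}\le C\|a\|_{H^k}$. All exponents are at least $2$, so by Minkowski's inequality
this also holds for $\cH$-valued functions.

We have $\sup_x\|V\|_{\op}\le C\|\Phi\|_{X_1}^4$, and for $j=0,1,2$,
$$
|\partial_x^j\cN(\Phi)|\le C\bigl(\|V\|_{\op}|\partial_x^j\Phi|+|\Phi|^4|\partial_x^{j+1}\Phi|
+|\Phi|^3|\Phi_x||\partial_x^j\Phi|+|\Phi|^2|\Phi_x|^3\bigr),
$$
where the last term is needed only for $j=2$. In the second term, estimate one factor $\Phi$ in
$L^2_xL^\infty_T$ and the derivative in $L^\infty_xL^2_T$. In the last two terms, estimate one
highest derivative in $L^\infty_TL^2_x$ and the other factors $\Phi_x$ in $L^6_TL^\infty_x$. The
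remaining factors are bounded. This gives
$$
\|\cN(\Phi)\|_{L^1_TX_k}\le T^{1/2}C\|\cN(\Phi)\|_{L^2_TX_k}
\le CT^{1/2}\|\Phi\|_{(1)}^4\|\Phi\|_{(k)}.
$$
The same argument bounds the underlying five-linear map by a sum of products in which only one
argument is measured in $\|\cdot\|_{(k)}$.

Apply the contraction principle in the norm $\|\cdot\|_{(1)}+\varepsilon\|\cdot\|_{(2)}$, where
$\varepsilon\|\Phi(0)\|_{X_2}\le\|\Phi(0)\|_{X_1}$. It yields a solution in $C([-T,T];X_2)$ that
depends continuously on the datum, with $T$ depending only on $\|\Phi(0)\|_{X_1}$.

We also need the estimate
\begin{equation}\label{onesided}
\bigl(\cN(\Phi)-\cN(\tilde\Phi),\Phi-\tilde\Phi\bigr)\le C\|\Phi-\tilde\Phi\|^2
\end{equation}
on bounded subsets of $X_2$. It suffices to bound $(d\cN(\Phi)\delta,\delta)$ by $C\|\delta\|^2$.
With $\zeta=\langle\Phi,\delta\rangle$,
$$
d\cN(\Phi)\delta=\tfrac34(M\zeta)_x\Phi+\tfrac38(MM_x-V)\delta-\tfrac38\dot V\Phi .
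$$
The first term contributes $\frac38\int M_x\zeta^2$, and $MM_x-V$ is bounded. Integration by parts
gives
$$
\dot V=2\zeta\Omega+M_x\Phi\wedge\delta
+\int_{-\infty}^x\bigl(M_x\delta\wedge\Phi_x-2\zeta\Omega_x-(M_x\Phi)_x\wedge\delta\bigr)dx' .
$$
So $\|\dot V(x)\|_{\op}\le C(|\delta(x)|+\|\delta\|)$, and \eqref{onesided} follows. Thus
\eqref{vec} has a unique maximal solution that is continuous in $X_2$. Its $X_1$ norm tends to
infinity at a finite endpoint.

\emph{Step 2: existence.} Let $f_0=\cS u_0$. Let $\Phi$ and $\Psi$ solve \eqref{vec} with the data
$\cG^{-1}f_0$ and $\cG^{-1}\sigma f_0$. On the interval $J$ where both $\Phi(t)$ and $\Psi(-t)$
exist, put
$$
g(t)=\cG\Phi(t),\quad h(t)=\sigma\cG\Psi(-t),\quad
q=\tfrac32\partial_x|\Phi(x,t)|^2,\quad p=-\tfrac32\partial_y\bigl(|\Psi(-y,-t)|^2\bigr).
$$
Then $p,q\in C(J;H^1)$. By Theorem \ref{evol}(b), $g_t=A^x_qg$ and $h_t=A^y_ph$, with
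$g(0)=h(0)=f_0$.

Take the singular value decomposition $f_0=\sum s_ja_j(x)b_j(y)$, $0<s_j<1$. For each $b\in\cH$, the
function $\langle g(t),b\rangle$ solves $a_t=A^x_qa$. By \eqref{cons}, such solutions keep their inner
products. Hence $g(t)=\sum s_ja_j(x,t)b_j(y)$, where the $a_j(\cdot,t)$ are orthonormal solutions of
that equation. Likewise $h(t)=\sum s_ja_j(x)b_j(y,t)$. Define
\begin{equation}\label{svd}
f(t)=\sum_js_ja_j(x,t)b_j(y,t)\in\cB.
\end{equation}
By orthonormality,
\begin{equation}\label{norms}
\|f(t)\|_{X_k}=\|g(t)\|_{X_k},\qquad\|\sigma f(t)\|_{X_k}=\|\sigma h(t)\|_{X_k}\qquad(k=1,2).
\end{equation}
The same equalities hold for the tails of the series, which tend to zero locally uniformly in $t$ by
Dini's theorem. So $f\in C(J;H^2)$, and $f$ solves \eqref{lin}.

Put $u=\cS^{-1}f$. The function $f(t)$ is obtained from $g(t)$ by an isometry in $y$, which does not
change $\det\Lambda(x)$. By \eqref{det}, $\int u^2dy=|\Phi(x,t)|^2$. By symmetry,
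$\int u^2dx=|\Psi(-y,-t)|^2$. Hence \eqref{pq} holds, and $u$ solves \eqref{eq}, \eqref{ham} by
Theorem \ref{evol}(a). Its mass is $-\sum\log(1-s_j^2)$. At a finite endpoint of $J$, Step 1,
\eqref{norms} and \eqref{lip} give $\|u(t)\|_{H^1}\to\infty$.

\emph{Step 3: uniqueness.} Let $\tilde u$ be another solution with the same datum, continuous in
$H^2$ on a compact subinterval of $J$. Put $\tilde f=\cS\tilde u$ and define $\tilde p,\tilde q$ by
\eqref{pq}. Let $p^\varepsilon$ be the mollification of $\tilde p$ in $y$, and put
$g^\varepsilon(t)=U_{p^\varepsilon}(t)^{-1}\tilde f(t)$, with the propagator acting in $y$. Testing
\eqref{lin} against $\chi(x)U_{p^\varepsilon}(t)b$, where $\chi,b\in C_0^\infty$, we find
$$
g^\varepsilon_t=A^x_{\tilde q}g^\varepsilon+e^\varepsilon,\qquad
\|e^\varepsilon\|\le C\|\tilde p-p^\varepsilon\|_{H^1}\|\tilde f\|_{H^1}\to0
\quad\text{uniformly in }t.
$$
The map $\cG$ commutes with orthogonal operators on $\cH$. So
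$\Phi^\varepsilon=\cG^{-1}g^\varepsilon$ satisfies $|\Phi^\varepsilon|^2=\int\tilde u^2dy$, and its
$X_2$ norm does not depend on $\varepsilon$. Also $\Phi^\varepsilon(0)=\Phi(0)$. Theorem
\ref{evol}(b), \eqref{onesided} and Gronwall's inequality give $\Phi^\varepsilon(t)\to\Phi(t)$ in
$X_0$. Hence $\tilde q=q$, and by symmetry $\tilde p=p$. Now \eqref{cons} gives $\tilde f=f$.

\emph{Step 4: continuity.} Let $u_0^n\to u_0$ in $H^2$, and work on a compact subinterval of $J$. By
Step 1, $g^n\to g$ and $\sigma h^n\to\sigma h$ in $X_2$, and $p^n\to p$, $q^n\to q$ in $H^1$,
uniformly in $t$. By \eqref{cons}, $f^n\to f$ uniformly in $L^2$. The norms \eqref{norms} also
converge uniformly, so $f^n\to f$ uniformly in $H^2$. It remains to apply Theorem \ref{map}.
\end{proof}

\begin{theorem}\label{red}
Let $\phi,\psi\in C(J;H^2(\R))$ be two solutions of the critical generalized KdV equation
\begin{equation}\label{gkdv}
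\phi_t=\phi_{xxx}+\tfrac34\phi^4\phi_x
\end{equation}
with $\int\phi^2=\int\psi^2=\mu>0$. Put $\rho=\frac12\partial_x^{-1}(\phi(x,t)^2)$ and
$\tau=\frac12\partial_y^{-1}(\psi(y,t)^2)$. Then
\begin{equation}\label{sol}
u(x,y,t)=\frac{\sqrt{1-e^{-\mu}}\;\phi(x,t)\,\psi(y,t)}{2\cosh(\rho+\tau)-2e^{-\mu/2}\cosh(\rho-\tau)}
\end{equation}
solves \eqref{eq}, \eqref{ham}, and $M=\phi^2$, $N=\psi^2$. Every $H^2$ solution for which $F(0)$ has
rank one is of this form.
\end{theorem}

\begin{proof}
Let $\Phi=\phi(x,t)b$ with a fixed unit vector $b\in\cH$. Then $\Omega=0$, so \eqref{vec} becomes
\eqref{gkdv}. From \eqref{Z} we get $\cG\Phi=\phi e^{-\rho-\mu/4}b$.

Put $\kappa=\sqrt{1-e^{-\mu}}$. The functions $a_1=\kappa^{-1}\phi e^{-\rho-\mu/4}$ and
$b_1=\kappa^{-1}\psi e^{\tau-\mu/4}$ have unit norm. Assume $0\in J$ and apply Step 2 above to
$f_0=\kappa a_1(x,0)b_1(y,0)$. Since \eqref{gkdv} is invariant under $(x,t)\mapsto(-x,-t)$, we obtain
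$$
\Phi=\phi(x,t)b_1(y,0),\qquad\Psi=\psi(-x,-t)a_1(-y,0),\qquad f=\kappa a_1(x,t)b_1(y,t).
$$
Now \eqref{rank}, with $\alpha\beta=\kappa^{-2}(1-e^{-2\rho-\mu/2})(1-e^{2\tau-\mu/2})$, gives
\eqref{sol}.

Conversely, let $f_0=\kappa ab$ with $0<\kappa<1$ and $a,b\in H^2$ of unit $L^2$ norm. This datum
arises from $\phi(0)=\kappa a(1-\kappa^2\int_{-\infty}^xa^2)^{-1/2}$ and
$\psi(0)=\kappa b(1-\kappa^2\int_y^\infty b^2)^{-1/2}$.
\end{proof}

We use the following known results on the equation $Y_t+(Y_{xx}+Y^5)_x=0$. Its soliton is $Q(x-t)$,
where $Q=3^{1/4}(\cosh2x)^{-1/2}$ and $\int Q^2=\sqrt3\,\pi/2$.
\begin{enumerate}
\item[(i)] Solutions with $H^1$ data conserve $\int Y^2$ and the energy
$\int(\frac12Y_x^2-\frac16Y^6)$, and higher Sobolev regularity persists \cite{KPV2}. If
$\int Y^2<\int Q^2$, they are global and bounded in $H^1$, by the sharp inequality of \cite{W}.
\item[(ii)] There is a solution $Y_*\in C((0,\infty);H^k)$, for all $k$, with $\int Y_*^2=\int Q^2$
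and $\|\partial_xY_*(t)\|_{L^2}\sim C/t$ as $t\downarrow0$ (\cite{MMR2}; see
\cite[Theorem 1.1]{CM}).
\item[(iii)] Let $Y(0)-Q$ be small enough in $H^1$, let $\int_{x>0}x^{10}(Y(0)-Q)^2<1$, and let the
energy be negative. Then $Y$ blows up at a finite time $T$, and $\|Y_x(t)\|_{L^2}\sim C/(T-t)$
\cite[Theorem 1.1]{MMR1}.
\end{enumerate}

\begin{theorem}\label{blow}
The following holds for the Hamiltonian problem \eqref{eq}, \eqref{ham}.
\begin{enumerate}
\item[\rm(a)] If $u_0\in H^2$ has mass less than $\sqrt5\,\pi$ and $F(0)$ has rank one, then the
solution is global and bounded in $H^1$.
\item[\rm(b)] At mass $\sqrt5\,\pi$ there are exponentially localized travelling waves. There is also
a datum in $\bigcap_kH^k$ of this mass, with $F(0)$ of rank one, whose solution blows up at a finite
time $T$.
\item[\rm(c)] There is $\delta>0$ with the following property. For
$\sqrt5\,\pi<\mu<\sqrt5\,\pi+\delta$, let $u_0$ be the Schwartz function given by \eqref{sol} with
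$$
\phi(x,0)=\psi(x,0)=\Bigl(\frac{2\mu}{\pi\cosh2x}\Bigr)^{1/2}.
$$
Then $u_0$ has mass $\mu$, and its solution blows up at a finite time $T$.
\end{enumerate}
The blow-up solutions in {\rm(b)} and {\rm(c)} satisfy
$\|\nabla u(t)\|\asymp\|u(t)\|_{L^\infty}\asymp(T-t)^{-1}$ as $t\uparrow T$.
\end{theorem}

\begin{proof}
Let $c=(20/3)^{1/4}$. Each of the substitutions $\phi=cY(-x,t)$ and $\phi=cY(x,-t)$ turns the
equation for $Y$ into \eqref{gkdv}, and $c^2\int Q^2=\sqrt5\,\pi$.

Since $|\rho|,|\tau|\le\mu/4$, the denominator in \eqref{sol} lies between $1-e^{-\mu}$ and
$2\cosh(\mu/2)$. Differentiating \eqref{sol} and using $\|\phi^3\|_{L^2}\le\mu\|\phi_x\|_{L^2}$, we
obtain
\begin{equation}\label{comp}
\|\phi_x\|_{L^2}\le\|u_x\|\le C(\mu)\|\phi_x\|_{L^2},\qquad
\|u\|_{L^\infty}\asymp\|\phi\|_{L^\infty}\|\psi\|_{L^\infty}.
\end{equation}
The first inequality holds because $|\phi(x)|=|u(x)|$. The same bounds relate $u_y$ and $\psi_y$. Now
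(a) follows from (i) and Theorem \ref{red}.

Taking solitons for $\phi$ and $\psi$ gives the travelling waves in (b). For the blow-up solution
take $\phi(x,t)=\psi(x,t)=cY_*(x,1-t)$. In (c), $\phi=\psi$ corresponds to $Y(0)=(1+\varepsilon)Q$
with a small $\varepsilon>0$. Since $Q$ has zero energy, this datum has negative energy, and (iii)
applies.

In both cases $\|\phi_x\|_{L^2}\asymp(T-t)^{-1}$. We have
$\|\phi\|_{L^\infty}^2\le\sqrt\mu\,\|\phi_x\|_{L^2}$. Conservation of
$\int(\phi_x^2-\frac1{20}\phi^6)$ gives
$\|\phi_x\|_{L^2}^2\le C+\frac{\mu}{20}\|\phi\|_{L^\infty}^4$. So
$\|\phi\|^2_{L^\infty}\asymp(T-t)^{-1}$, and the rates follow from \eqref{comp}.
\end{proof}

\begin{remark}
With $u_1=u$ and $u_2=-u$, these are blow-up solutions of the Hamiltonian system of
\cite[Section 3]{N}. Under \eqref{os} with $p=q=0$, the same initial data give global smooth
solutions that scatter, by Theorems \ref{gwp} and \ref{scat}. The threshold $\sqrt5\,\pi$ is proved
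to be sharp only for scattering data of rank one. Global existence below it for data of higher rank
is not proved here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{N} L.~P.~Nizhnik, Well-posed Cauchy problem and the Hamiltonian form of (2+1) nonlinear
equations integrable by inverse scattering transform, arXiv preprint, December 2024.

\bibitem{NPT} A.~Nachman, P.~Perry, D.~Tataru, Large data global well-posedness for the modified
Novikov--Veselov system, arXiv:2511.21564.

\bibitem{AMS} M.~J.~Ablowitz, S.~V.~Manakov, C.~L.~Schultz, On the boundary conditions of the
Davey--Stewartson equation, Phys. Lett. A 148 (1990).

\bibitem{FS} A.~S.~Fokas, P.~M.~Santini, Dromions and a boundary value problem for the
Davey--Stewartson 1 equation, Physica D 44 (1990).

\bibitem{FKMS} J.~Frauendiener, C.~Klein, U.~Muhammad, N.~Stoilov, Numerical study of
Davey--Stewartson I systems, arXiv:2109.09169.

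\bibitem{N2} L.~P.~Nizhnik, The Cauchy problem for the (2+1) integrable nonlinear Schr\"odinger
equation, arXiv:2305.06182.

\bibitem{C} F.~Calogero, The evolution partial differential equation
$u_t=u_{xxx}+3(u_{xx}u^2+3u_x^2u)+3u_xu^4$, J. Math. Phys. 28 (1987).

\bibitem{HO} N.~Hayashi, T.~Ozawa, On the derivative nonlinear Schr\"odinger equation, Physica D 55
(1992).

\bibitem{NRT} A.~Nachman, I.~Regev, D.~Tataru, A nonlinear Plancherel theorem with applications to
global well-posedness for the defocusing Davey--Stewartson equation and to the inverse boundary value
problem of Calder\'on, Invent. Math. 220 (2020).

\bibitem{KPV1} C.~E.~Kenig, G.~Ponce, L.~Vega, Well-posedness of the initial value problem for the
Korteweg--de Vries equation, J. Amer. Math. Soc. 4 (1991).

\bibitem{KPV2} C.~E.~Kenig, G.~Ponce, L.~Vega, Well-posedness and scattering results for the
generalized Korteweg--de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46
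(1993).

\bibitem{W} M.~I.~Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates,
Comm. Math. Phys. 87 (1983).

\bibitem{MMR2} Y.~Martel, F.~Merle, P.~Rapha\"el, Blow up for the critical gKdV equation II: minimal
mass dynamics, J. Eur. Math. Soc. 17 (2015); arXiv:1204.4624.

\bibitem{CM} V.~Combet, Y.~Martel, Sharp asymptotics for the minimal mass blow up solution of
critical gKdV equation, Bull. Sci. Math. 141 (2017); arXiv:1602.03519.

\bibitem{MMR1} Y.~Martel, F.~Merle, P.~Rapha\"el, Blow up for the critical gKdV equation I: dynamics
near the soliton, Acta Math. 212 (2014); arXiv:1204.4625.

\end{thebibliography}
\end{document}
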